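\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\usepackage[british]{babel}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\mathcal{I}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{defn}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title[Anosov extension of 3-manifolds]{A short proof of the Anosov extension theorem for 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guedes Bonthonneau \cite{GB}, building on work of Chen, Erchenko and Gogolev \cite{CEG}, has shown that an oriented Anosov 3-manifold with boundary embeds isometrically in a closed manifold with Anosov geodesic flow. We give a short proof, using only Eberlein's criterion and textbook geometry. It needs neither subgroup separability nor estimates near the trapped set, and it treats boundaries of all genera at once. A separate example shows that the absence of conjugate points has to be understood in a neighbourhood of the manifold.
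\end{abstract}

\maketitle

Let $(M,g)$ be a smooth compact Riemannian manifold with non-empty boundary. Geodesics will have unit speed, and the \emph{trapped set} consists of the unit vectors whose geodesic never meets $\partial M$. The following question comes from \cite{CEG}.

\begin{problem}\label{prob}
Is $M$ isometric to a domain in a closed Riemannian manifold of the same dimension, with Anosov geodesic flow?
\end{problem}

A closed manifold with Anosov geodesic flow has no conjugate points (\cite{Kli}, see also \cite{AM}). A positive answer therefore forces the trapped set to be hyperbolic, and it forces $M$ to have no conjugate points, in the following sense:
\begin{equation}\label{eq:NC}\tag{NC}
\parbox{0.8\textwidth}{$M$ lies in the interior of a Riemannian manifold of the same dimension that has no conjugate points.}
\end{equation}

\begin{defn}
We call $M$ an \emph{Anosov manifold with boundary} if $\partial M$ is strictly convex, the trapped set is hyperbolic, and $M$ has no conjugate points in the sense of \eqref{eq:NC}.
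\end{defn}

For such manifolds, Chen, Erchenko and Gogolev \cite{CEG} solved Problem~\ref{prob} when the boundary components are spheres, and indicated how to treat a neighbourhood of a closed geodesic. Our purpose is to reprove the main theorem of Guedes Bonthonneau's sequel.

\begin{theorem}[Theorem 4, \cite{GB}]\label{thm:main}
Every oriented Anosov 3-manifold with boundary embeds isometrically in a closed oriented 3-manifold whose geodesic flow is Anosov.
\end{theorem}

One point of wording deserves comment. In \cite{CEG,GB} the hypothesis reads simply ``no conjugate points''. The Jacobi field estimates behind both papers \cite[\S4]{CEG} are made in a slightly larger domain, and \cite[Lemma 2.3]{Gui} asserts that \eqref{eq:NC} is automatic once no two points of $M$ itself are conjugate. Since \eqref{eq:NC} is necessary, our statement covers every $M$ for which the conclusion of \cite[Theorem 4]{GB} holds. We spell the condition out because there is a borderline case in which the quoted lemma fails, and with it the theorem under the weaker reading.

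\begin{proposition}\label{prop:example}
There is a Riemannian solid torus with strictly convex boundary and hyperbolic trapped set, in which no geodesic segment has conjugate endpoints, and which does not satisfy \eqref{eq:NC}.
\end{proposition}

Under the weaker reading, Theorem~\ref{thm:main} still applies after an arbitrarily thin collar has been removed from $M$.

\textbf{Structure of the arguments.} We keep the plan of \cite{CEG,GB}: make the curvature very negative just outside $M$, close up with a hyperbolic manifold, and check Eberlein's criterion. Each step is carried out differently.

The collar comes from a conformal change by a concave function, so that one formula gives all its curvatures. Conformal changes near a convex boundary were used by Pigola and Veronelli \cite[Theorem M]{PV} to preserve an upper curvature bound, and the computation at infinity goes back to Mazzeo \cite{Maz}. See also \cite{WZ} for negatively curved extensions with prescribed conformal infinity.

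To close up, \cite{GB} first classifies the manifolds with a sphere or a torus in their boundary. In higher genus it uses Fujii's manifolds with totally geodesic boundary \cite{Fuj}, whose collars are widened by an induction, due to Lecuire, resting on Agol's separability theorem \cite{Agol}. Our collar fits \emph{any} conformally compact end, so we may use the end of a hyperbolic handlebody, whatever the genus. The closed manifold is then assembled from copies of one right-angled polyhedron. This is an easy case of Scott's convex hull method \cite{Sco,ALR}, followed by the classical colouring construction \cite{Ves,DJ}.

For the dynamics, \cite{GB} relies on \cite[\S4 and \S8]{CEG}, where the growth rate of a Jacobi field is followed through the successive regions. We use compactness instead. A Jacobi field violating Eberlein's criterion must be small outside $M$, and in the limit it violates the hypotheses on $M$. No result of \cite{CEG,GB} is used.

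\textbf{Organization of the paper.} The three steps occupy \S\ref{sec:collar}, \S\ref{sec:topology} and \S\ref{sec:proof}, where the proof of Theorem~\ref{thm:main} ends. Proposition~\ref{prop:example} plays no part in it, and is proved in \S\ref{sec:example}.

\section{The collar}\label{sec:collar}

\subsection{Curvatures under a conformal change}

Let $\bar g$ be a metric, $u$ a positive function, and $\tilde g=u^{-2}\bar g$. The sectional curvatures of a plane $\sigma$ are related by (see \cite[Theorem 1.159]{Bes})
\begin{equation}\label{eq:conformal}
\tilde K(\sigma)=u^2\bar K(\sigma)+u\tr_\sigma\bar\nabla^2u-|du|^2,
\end{equation}
where the right-hand side is computed with $\bar g$.

\subsection{Construction of the metric}

In the next lemma the dimension is arbitrary.

\begin{lemma}\label{lemma:collar}
Assume that $\Sigma=\partial M$ is strictly convex, and let $h$ be any Riemannian metric on $\Sigma\times[0,1]_\rho$. There is $C>0$ such that for all small $\eps>0$, one can attach an open collar to $(M,g)$ and obtain a complete Riemannian manifold $M_\eps$ with the following properties, where $\delta=\eps^{1/3}$.
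\begin{enumerate}
\item Outside a compact set containing the $1$-neighbourhood of $M$, it is $\Sigma\times(0,\rho_0)$ with the metric $\eps^2\rho^{-2}h$, for some $\rho_0=\rho_0(\eps)>0$.
\item The sectional curvature is at most $C$ everywhere, and at most $-1/\eps$ at distance $\geq3\eps$ from $M$.
\item If $\gamma$ is a geodesic with $\gamma(0)\notin\mathring M$, then one of the arcs $\gamma([\delta,3\delta])$ and $\gamma([-3\delta,-\delta])$ stays at distance $\geq3\eps$ from $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $g$ a little beyond $\Sigma$ and write $g=dt^2+g_t$, with $t$ the signed distance to $\Sigma$, negative in $M$. By strict convexity, there are $t_0>0$ and $a\in(0,1]$ such that $\partial_tg_t\geq4a\,g_t$ for $|t|\leq t_0$. Fix a smooth concave function $\phi$ on $\R$ with $\phi(x)=1$ for $x\leq1/2$ and $\phi(x)=2-x$ for $x\geq3/2$. Let $M_\eps=M\cup\{0\leq t<2\eps\}$, and set
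\[
u=\phi(t/\eps),\qquad \rho=2\eps-t,\qquad r=\int_0^t\frac{dt}{u},
\]
with $u=1$ on $M$. For $t\leq3\eps/2$ we have $1/2\leq u\leq1$ and $r<3\eps$. For $t\geq3\eps/2$ we have $u=\rho/\eps$ and $dr/d\rho=-\eps/\rho$, so that $r\to\infty$ as $\rho\to0$.

Fix a smooth $\chi:\R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We extend the metric of $M$ by
\[
\tilde g=u^{-2}\bar g,\qquad \bar g=\chi(r)\,g+(1-\chi(r))\,h.
\]
Where $r\leq1$, this is $dr^2+u^{-2}g_t$, so $r$ is the distance to $M$ on $\{0\leq r\leq1\}$. Where $r\geq2$, it is $\eps^2\rho^{-2}h$. This proves (1).

We turn to (2). For $0\leq t\leq3\eps/2$ we have $\bar g=g$. The function $u$ is concave there, because $t$ is convex and $\phi$ is concave and non-increasing. By \eqref{eq:conformal}, $\tilde K$ is at most the supremum of $|K_g|$, which does not depend on $\eps$. For $t\geq3\eps/2$, formula \eqref{eq:conformal} reads
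\[
\eps^2\tilde K(\sigma)=\rho^2\bar K(\sigma)+\rho\tr_\sigma\bar\nabla^2\rho-|d\rho|^2 .
\]
Use coordinates $(x,\rho)$, with $x$ in a fixed finite atlas of $\Sigma$. The metrics $g=d\rho^2+g_{2\eps-\rho}$ and $h$ are positive definite and bounded in $C^2$, uniformly in $\eps$. In particular $|d\rho|^2_{\bar g}\geq b$ for a fixed $b>0$. Since $dr/d\rho=-\eps/\rho$ and $\rho\leq\eps\leq1$, the first derivatives of $\bar g$ are $O(\eps/\rho)$ and its second derivatives are $O(\eps/\rho^2)$. Hence $\bar\nabla^2\rho=O(\eps/\rho)$ and $\bar K=O(\eps/\rho^2)$. We obtain $\eps^2\tilde K\leq O(\eps)-b$, and so $\tilde K\leq-1/\eps$ for small $\eps$.

For (3), we compute on $\{-t_0\leq r\leq1\}$
\[
\tilde\nabla^2r=\tfrac12\,u\,\partial_t(u^{-2}g_t)\geq(2au-\partial_tu)\,u^{-2}g_t\geq a\,(\tilde g-dr^2).
\]
The last step holds because $\partial_tu\leq0$, and either $u\geq1/2$ or $\partial_tu=-1/\eps$. Thus $(e^r)''\geq ae^r$ along geodesics in this region. If $\gamma(0)$ is farther than $1/2$ from $M$, then (3) follows from the triangle inequality. Otherwise, orient $\gamma$ so that $(r\circ\gamma)'(0)\geq0$. Then $e^{r(\gamma(s))}\geq1+as^2/2$ for $0\leq s\leq1/2$. For small $\eps$, this exceeds $e^{3\eps}$ on $[\delta,3\delta]$.
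\end{proof}

\section{The topology of the closing piece}\label{sec:topology}

\begin{lemma}\label{lemma:cap}
For each $k\geq0$ there is a compact 3-manifold $\bar X$, bounded by the closed orientable surface of genus $k$, whose interior $X$ carries a hyperbolic metric $g_X$ such that
\begin{enumerate}
\item if $\rho$ is a boundary defining function, $\rho^2g_X$ extends to a smooth Riemannian metric on $\bar X$;
\item every compact subset of $X$ has a neighbourhood that embeds isometrically in a closed orientable hyperbolic 3-manifold.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the tiling of $\Hh^3$ by regular right-angled dodecahedra, and call \emph{walls} the planes containing their faces. Each wall is a union of faces, the family of walls is locally finite, and two walls that meet are orthogonal. We use the ball model, with centre $o$ in the interior of a tile. Tiles are bounded, so a geodesic ray from $o$ crosses infinitely many walls. By local finiteness,
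\begin{equation}\label{eq:rays}
\text{every ray from $o$ crosses walls that are arbitrarily far from $o$.}
\end{equation}

A wall far from $o$ cuts off from the closed ball a cap of small Euclidean diameter. Applying \eqref{eq:rays} to $k+1$ distinct rays, we find walls $\Pi_0,\dots,\Pi_k$ whose closed caps are disjoint. Let $\bar D$ be the closure of the complement of these caps in the closed ball, and $D=\bar D\cap\Hh^3$. We obtain $\bar X$ by gluing two copies of $\bar D$ along the $k+1$ discs $\bar\Pi_i$, using the reflections in the $\Pi_i$ to define charts there. Then $\bar X$ is locally modelled on the closed ball with the Poincar\'e metric in its interior, which gives (1). Its boundary is the double of a sphere with $k+1$ holes, so it has genus $k$.

For (2), it suffices to embed the double of $D\cap B(o,R)$ for every large $R$. Each wall at distance $>R$ from $o$ bounds a closed half-space containing $o$. Let $P$ be the intersection of $D$ with all these half-spaces. It is closed and convex, and by \eqref{eq:rays} it contains no ray from $o$. Thus $P$ is a compact right-angled polyhedron, and it agrees with $D$ in $B(o,R)$.

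Give the colour $0$ to the faces of $P$ lying on the $\Pi_i$, and distinct colours $1,\dots,m$ to the other faces. Faces that meet have different colours. Take a copy $P_\alpha$ of $P$ for each $\alpha=(\alpha_0,\dots,\alpha_m)\in\{0,1\}^{m+1}$. Whenever $\alpha$ and $\beta$ differ in position $i$ only, glue $P_\alpha$ to $P_\beta$ by the identity along the faces of colour $i$. Around a point lying on exactly $j$ faces, $2^j$ copies fit together like the regions cut out by $j$ orthogonal planes. The result is therefore a closed hyperbolic manifold, oriented by giving $P_\alpha$ the sign $(-1)^{\sum\alpha_i}$. Two copies whose indices differ in position $0$ only contain the required double.
\end{proof}

\section{The geodesic flow of the closed manifold}\label{sec:proof}

The following notion lets us treat conjugate points and hyperbolicity together.

\begin{defn}
A \emph{Dirichlet field} is a non-zero bounded perpendicular Jacobi field, along a geodesic defined on a closed interval $I\subset\R$, that vanishes at the finite endpoints of $I$. The interval may be a segment, a half-line or $\R$.
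\end{defn}

Eberlein's criterion \cite[Theorem 3.2]{Ebe} says that a closed manifold without conjugate points has Anosov geodesic flow if and only if no non-zero perpendicular Jacobi field is bounded on $\R$. Hence \emph{a closed manifold without Dirichlet fields has Anosov geodesic flow}.

A Jacobi field in $M$ satisfies $|J''|\leq C_M|J|$ for a constant $C_M$, so Taylor's formula gives
\begin{equation}\label{eq:derivative}
|J'(s)|\leq(2/\ell+C_M\ell)\max_{[s,s+\ell]}|J|.
\end{equation}
We write
\[
\Ind(V,W)=\int\langle V',W'\rangle-\langle\mathcal R(V,\dot\gamma)\dot\gamma,W\rangle
\]
for the index form of a geodesic $\gamma$, with $\mathcal R$ the curvature tensor. The half-line case of the next lemma is a version of the classical fact that stable Jacobi fields do not vanish \cite{Ebe,Kli}.

\begin{lemma}\label{lemma:dirichlet}
An Anosov manifold with boundary has no Dirichlet field.
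\end{lemma}

\begin{proof}
Let $J$ be such a field along $\gamma:I\to M$. As there are no conjugate points, $I$ is not a segment.

Suppose that $I=\R$. By strict convexity $\gamma$ cannot touch $\partial M$, so it is trapped. By \eqref{eq:derivative}, $(J,J')$ is a bounded orbit of the linearized flow. Over a hyperbolic set such an orbit is tangent to the flow. Since $J$ is perpendicular, $J=0$, a contradiction.

We may thus assume that $I=[0,\infty)$. Then $|J(s)|\to0$ as $s\to\infty$: otherwise, by \eqref{eq:derivative}, a sequence of translates of $J$ would converge to a Dirichlet field on $\R$. By \eqref{eq:NC}, $\gamma$ extends to some $[-\eta,\infty)$ without conjugate points, so $\Ind\geq0$ on piecewise smooth fields with compact support in $(-\eta,\infty)$. For $T>\eta$, let $V_T$ be equal to $J$ on $[0,T]$, to $(T+1-s)J$ on $[T,T+1]$, and to $0$ elsewhere. Fix a field $W$ supported in $(-\eta,\eta)$ with $W(0)=J'(0)$. Integration by parts gives
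\[
\Ind(V_T,V_T)=\int_T^{T+1}|J|^2,\qquad \Ind(V_T,W)=-|J'(0)|^2 .
\]
Letting $T\to\infty$ in the Cauchy--Schwarz inequality for $\Ind$, we get $J'(0)=0$. Again $J=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first build the closed manifold. Since $M$ is oriented, Lemma~\ref{lemma:cap} applies to each component of $\Sigma=\partial M$. Let $\bar X$ be the disjoint union of the resulting manifolds. Identify a collar of $\partial\bar X$ with $\Sigma\times[0,1]_\rho$, and apply Lemma~\ref{lemma:collar} with $h=\rho^2g_X$. For each small $\eps$, embed a neighbourhood of the compact set $X_0=X\setminus\{\rho<\rho_0/2\}$ in a closed hyperbolic manifold $(Y,g_Y)$, component by component. Set
\[
N_\eps=\big(M_\eps\setminus\{\rho<\rho_0/2\}\big)\cup\big(Y\setminus\mathring X_0\big),
\]
glued along $\{\rho=\rho_0/2\}$, with the metric $\eps^2g_Y$ on the second piece. On both sides of the seam the metric is $\eps^2\rho^{-2}h$, so $N_\eps$ is a smooth closed Riemannian manifold containing $M$. It is orientable, since each added piece is orientable and is attached along a connected surface. These pieces have curvature $-\eps^{-2}$, and the $1$-neighbourhood of $M$ is unchanged. Properties (2) and (3) of Lemma~\ref{lemma:collar} therefore hold in $N_\eps$.

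We claim that $N_\eps$ has no Dirichlet field when $\eps$ is small. Suppose on the contrary that, for a sequence $\eps\to0$, there is one, $J_\eps$, defined on an interval $I_\eps$ along a geodesic $\gamma_\eps:\R\to N_\eps$. Let $y=|J_\eps|^2$ on $I_\eps$ and $y=0$ elsewhere. This function is $C^1$ and piecewise smooth on $\R$. After scaling $J_\eps$ and translating time, we have
\[
0\leq y\leq1,\qquad y(0)\geq1/2 .
\]
The Jacobi equation gives $y''\geq-2Ky$ wherever the sectional curvature is at most $K$. In particular $y''\geq-2C$. Then $y(s\pm1)\geq y(s)\pm y'(s)-C$, so that
\[
|y'|\leq L:=1+C .
\]

Let $s$ be a time with $\gamma_\eps(s)\notin\mathring M$. By (2) and (3), for one of the two times $s_0=s\pm2\delta$ we have $y''\geq y/\eps$ on $[s_0-\delta,s_0+\delta]$. On this interval, the maximum principle bounds $y$ by
\[
\tau\mapsto\frac{\cosh((\tau-s_0)/\sqrt\eps)}{\cosh(\delta/\sqrt\eps)} .
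\]
Evaluating at $s_0$ and using $|y'|\leq L$, we find
\begin{equation}\label{eq:small}
\gamma_\eps(s)\notin\mathring M\quad\Longrightarrow\quad y(s)\leq\omega_\eps:=\frac1{\cosh(\eps^{-1/6})}+2L\eps^{1/3}.
\end{equation}

Since $\omega_\eps\to0$, we may assume that $\omega_\eps\leq1/4$, and then $\gamma_\eps(0)\in\mathring M$. Let $I'_\eps$ be the component of $0$ in $\{s\in I_\eps\mid\gamma_\eps(s)\in M\}$. A finite endpoint of $I'_\eps$ either is an endpoint of $I_\eps$ or is mapped to $\partial M$. In both cases $y\leq\omega_\eps$ there, by \eqref{eq:small} in the second. It follows that $I'_\eps\supset[-\frac1{4L},\frac1{4L}]$, so $J'_\eps(0)$ is bounded by \eqref{eq:derivative}.

Pass to a subsequence along which $\dot\gamma_\eps(0)$, $J_\eps(0)$ and $J'_\eps(0)$ converge, and the endpoints of $I'_\eps$ converge in $[-\infty,\infty]$. On $I'_\eps$ we are solving the geodesic and Jacobi equations of the fixed metric $g$. In the limit we obtain a geodesic of $M$, defined on a closed interval, and a perpendicular Jacobi field $J$ along it. This field satisfies $|J|\leq1$ and $|J(0)|^2\geq1/2$, and it vanishes at the finite endpoints. This contradicts Lemma~\ref{lemma:dirichlet}.

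The claim follows, and Eberlein's criterion shows that the geodesic flow of $N_\eps$ is Anosov for all small $\eps$.
\end{proof}

\section{An observation about conjugate points at the boundary}\label{sec:example}

We needed room outside $M$ only for the half-line case of Lemma~\ref{lemma:dirichlet}. Here we show that this room is indispensable. The idea is to tune a small lens until a boundary point is conjugate to infinity, and then to aim the critical ray at a closed geodesic.

\begin{proof}[Proof of Proposition \ref{prop:example}]
\emph{The lens.} Let $A$ be a line in $\Hh^3$ and $d$ the distance to $A$. Let $c$ be a geodesic asymptotic to $A$ in positive time, with $d(c(0))=1$, so that $d\circ c$ is strictly decreasing. Take $\psi\in C_c^\infty((1,4)\times\R^2)$ equal to $1$ on $[2,3]\times\{0\}$. In Fermi coordinates $(s,z)\in\R\times\R^2$ along $c$, set
\[
g_\lambda=g_{\Hh^3}-\lambda\,\psi(s,z/\eps)\,|z|^2ds^2,\qquad 0\leq\lambda\leq20 .
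\]
We call the support of $\psi(s,z/\eps)$ the \emph{lens}. As $\eps\to0$, these metrics tend to $g_{\Hh^3}$ in $C^1$ and stay bounded in $C^2$. The curve $c$ remains a geodesic, and the planes tangent to it have curvature $\lambda-1$ along $c([2,3])$.

For a perpendicular field $V$ along a geodesic that spends a time $\tau$ in the lens, we have, with $C$ independent of $\eps$ and $\lambda$,
\begin{equation}\label{eq:lens}
\Ind(V,V)\geq\int(|V'|^2+|V|^2)-C\tau\max_{\mathrm{lens}}|V|^2 .
\end{equation}
We will use two remarks, which remain valid in the quotient below.
\begin{enumerate}
\item[(a)] If $V\neq0$ vanishes somewhere and $\Ind(V,V)\leq0$, then $\tau\geq1/C$. Indeed, $\max|V|^2\leq\int(|V'|^2+|V|^2)$.
\item[(b)] As $\eps\to0$, geodesic arcs of bounded length with $\tau$ bounded below subconverge to an arc of $c$. Indeed, a limit is a hyperbolic geodesic lying on $c([1,4])$ for a set of times of positive measure.
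\end{enumerate}

Fix an open ball $B\supset c([0,5])$. Let $U$ be a compact neighbourhood of $\dot c(0)$ among the unit vectors based on $\{d=1\}$, so small that the $g_\lambda$-geodesics $\gamma_v$, $v\in U$, stay in $B$ during $[0,5]$ for small $\eps$. On perpendicular fields along $\gamma_v|_{[0,5]}$ with $V(0)=0$, consider the form
\[
Q_v(V)=\Ind(V,V)+|V(5)|^2 .
\]
Its kernel consists of the Jacobi fields with $V(0)=0$ and $V'(5)=-V(5)$. The minimum over $U$ of its lowest eigenvalue is continuous in $\lambda$. It is positive for $\lambda=0$, and negative for $\lambda=20$ because $19>\pi^2$. Choose $\lambda=\lambda(\eps)$ where it vanishes. Then $Q_v\geq0$ for all $v\in U$, and some $Q_{v_*}$ has a field $J\neq0$ in its kernel. By (a) and (b), $v_*\to\dot c(0)$ as $\eps\to0$. After time $5$, the geodesic $\gamma_{v_*}$ is therefore a hyperbolic ray, along which $|J|$ decays like $e^{-s}$.

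\emph{The solid torus.} Choose a line $A'$ asymptotic to this ray, with $A'\to A$ as $\eps\to0$, and let $d'$ be the distance to $A'$. Fix a ball $B'\supset\bar B$ and $\beta\in C_c^\infty(B')$ equal to $1$ on $B$. Take the quotient of $\Hh^3$ by a translation along $A'$, of fixed length so large that $B'$ embeds. Use the metric $g_\lambda$ on $B'$ and the hyperbolic metric elsewhere, and set
\[
M=\{d'^2+\beta\,(d^2-d'^2)\leq1\}.
\]
As $\eps\to0$, this domain converges smoothly to a hyperbolic tube of radius $1$, and its metric converges in $C^1$. So for small $\eps$, it is a solid torus with strictly convex boundary, on which $d'^2$ is convex, and strictly so away from the core. The only trapped geodesic is the core, which is hyperbolic.

Fix $d_0$ with $d(c(5))<d_0<d(c(4))$. The lens lies in the shell $S=M\cap\{d'\geq d_0\}$, which $\gamma_{v_*}$ avoids after time $5$. Hence $J$ is a Dirichlet field of $M$, and \eqref{eq:NC} fails by Lemma~\ref{lemma:dirichlet}.

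\emph{There are no conjugate points in $M$.} Suppose that, for a sequence $\eps\to0$, some maximal geodesic $\gamma$ of $M$ has two conjugate points. Let $V\neq0$ be a Jacobi field between them that vanishes at both, extended by zero, so that $\Ind(V,V)=0$.

Since $d'^2$ is convex, and uniformly strictly convex in $S$, the geodesic meets $S$ in at most two arcs, an initial one and a final one. Each has an endpoint on $\partial M$, and length at most some $T$ independent of $\eps$. By (a) and (b), after extracting a subsequence and possibly reversing time, $\gamma=\gamma_v$ with $v\to\dot c(0)$. In particular $v\in U$, and the initial arc ends before time $5$.

The final arc, if there is one, spends a time $o(1)$ in the lens. Otherwise, by (b), it would subconverge to an arc of $c$ run backwards. This is impossible: the scalar product of $\dot\gamma$ with the Killing field of translations along the core is constant between the two arcs, whereas it takes opposite non-zero values on $\dot c$ and $-\dot c$.

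Let $\ell>5$ be the exit time of $\gamma$ or, if there is none, a time beyond the support of $V$. Since $V(\ell)=0$,
\[
\int_5^\ell(|V'|^2+|V|^2)=|V(5)|^2+\int_5^\ell|V'+V|^2 ,
\]
and integrating $(e^sV)'$ gives $|V|^2\leq Te^{2T}\int_5^\ell|V'+V|^2$ on the final arc. Applying \eqref{eq:lens} on $[5,\ell]$, we get
\[
0=\Ind(V,V)\geq Q_v(V|_{[0,5]})+(1-o(1))\int_5^\ell|V'+V|^2 .
\]
Both terms are non-negative, so both vanish. Thus $V=0$ on $[5,\ell]$, while on $[0,5]$ it is a Jacobi field with $V'(5)=-V(5)=0$. Hence $V=0$, a contradiction.
\end{proof}

\begin{thebibliography}{CEG23}

\bibitem[Ago13]{Agol}
I.~Agol.
\newblock The virtual Haken conjecture (with an appendix by I.~Agol, D.~Groves and J.~Manning).
\newblock {\em Doc. Math.}, 18:1045--1087, 2013.

\bibitem[ALR01]{ALR}
I.~Agol, D.~D. Long, and A.~W. Reid.
\newblock The Bianchi groups are separable on geometrically finite subgroups.
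\newblock {\em Ann. of Math.}, 153:599--621, 2001.

\bibitem[AM26]{AM}
R.~Assouline and M.~Mazzucchelli.
\newblock Klingenberg's theorem on Anosov geodesic flows.
\newblock arXiv:2608.09668, 2026.

\bibitem[Bes87]{Bes}
A.~L. Besse.
\newblock {\em Einstein manifolds}.
\newblock Springer, 1987.

\bibitem[CEG23]{CEG}
D.~Chen, A.~Erchenko, and A.~Gogolev.
\newblock Riemannian Anosov extension and applications.
\newblock {\em J. \'Ec. polytech. Math.}, 10:945--987, 2023.

\bibitem[DJ91]{DJ}
M.~W. Davis and T.~Januszkiewicz.
\newblock Convex polytopes, Coxeter orbifolds and torus actions.
\newblock {\em Duke Math. J.}, 62:417--451, 1991.

\bibitem[Ebe73]{Ebe}
P.~Eberlein.
\newblock When is a geodesic flow of Anosov type? I.
\newblock {\em J. Differential Geom.}, 8:437--463, 1973.

\bibitem[Fuj90]{Fuj}
M.~Fujii.
\newblock Hyperbolic 3-manifolds with totally geodesic boundary.
\newblock {\em Osaka J. Math.}, 27:539--553, 1990.

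\bibitem[GB26]{GB}
Y.~Guedes Bonthonneau.
\newblock Extending a result of Chen, Erchenko and Gogolev.
\newblock {\em Ann. H. Lebesgue}, 9:299--319, 2026. We refer to the version arXiv:2309.11302.

\bibitem[Gui17]{Gui}
C.~Guillarmou.
\newblock Lens rigidity for manifolds with hyperbolic trapped sets.
\newblock {\em J. Amer. Math. Soc.}, 30:561--599, 2017. We refer to the version arXiv:1412.1760.

\bibitem[Kli74]{Kli}
W.~Klingenberg.
\newblock Riemannian manifolds with geodesic flow of Anosov type.
\newblock {\em Ann. of Math.}, 99:1--13, 1974.

\bibitem[Maz88]{Maz}
R.~Mazzeo.
\newblock The Hodge cohomology of a conformally compact metric.
\newblock {\em J. Differential Geom.}, 28:309--339, 1988.

\bibitem[PV16]{PV}
S.~Pigola and G.~Veronelli.
\newblock The smooth Riemannian extension problem.
\newblock arXiv:1606.08320, 2016.

\bibitem[Sco78]{Sco}
P.~Scott.
\newblock Subgroups of surface groups are almost geometric.
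\newblock {\em J. London Math. Soc. (2)}, 17:555--565, 1978.

\bibitem[Ves87]{Ves}
A.~Yu. Vesnin.
\newblock Three-dimensional hyperbolic manifolds of L\"obell type.
\newblock {\em Siberian Math. J.}, 28:731--734, 1987.

\bibitem[WZ26]{WZ}
W.~Wang and J.~Zhu.
\newblock The metric extension problem under positive and negative curvature conditions.
\newblock arXiv:2609.21518, 2026.

\end{thebibliography}
\end{document}
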